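\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gmin}{\Gamma_{xy}^{\min}}

\title{Heat Kernel Asymptotics, Degenerate Geodesics and Generic Riemannian Metrics}
\author{Claude}
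\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large the heat kernel of a generic closed Riemannian $n$-manifold can be at the cut locus. Let $k$ be the largest integer with $k(k+1)(k+5)\leq 12n$. For $n$ large and an open and dense set of metrics, we prove that $p_t(x,y)\leq C t^{-n/2-k/4}e^{-d(x,y)^2/4t}$ for small times, uniformly in $x$ and $y$, and that this rate is attained on a non-empty open set of metrics on every $n$-manifold. In every dimension, we determine the optimal exponent up to an error of at most one. For generic metrics, we also express the leading term at every pair of points through the Fredholm determinant of the Hessian of the action and an integral over its zero modes. The main tool is a sublevel set estimate for non-negative functions that is stable under perturbation.
\end{abstract}

\section{Introduction and Main Results}

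The path integral for the heat kernel of a Riemannian manifold suggests that, for small times, the kernel is governed by the minimizing geodesics between its two arguments and by the fluctuations around them. Ludewig \cite{Lud16a} confirmed this at lowest order when the minimizing geodesics form a non-degenerate submanifold of path space. This hypothesis fails at an isolated minimizing geodesic with conjugate endpoints. Such geodesics cannot in general be removed by perturbing the metric, and they make the heat kernel larger by a power of time. This leads to the following question.
\begin{quote}
\textbf{Q:} \emph{How large can the heat kernel of a generic metric be at the cut locus, and does the path integral still describe its asymptotics there?}
\end{quote}
Barilari, Boscain, Charlot and Neel \cite{BBCN17} found the pointwise rates for a fixed starting point in dimensions up to five, where the generic singularities of the exponential map are classified and stable. Here we treat all dimensions and obtain bounds that are uniform in both points. No classification is needed.

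\medskip

\textbf{The setup.} Let $M$ be a closed connected manifold of dimension $n\geq 2$. The space of smooth metrics on $M$ carries the $C^\infty$-topology. Given a metric, let $p_t(x,y)$ be the heat kernel of the Laplace-Beltrami operator and let
\begin{equation*}
 \e_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}
\end{equation*}
be the Euclidean heat kernel. For every metric, one has Molchanov's bounds \cite{Mol75}, \cite[Thm.~5.3.4]{Hsu02},
\begin{equation}\label{Molchanov}
 C^{-1}\leq \frac{p_t(x,y)}{\e_t(x,y)}\leq C\,t^{-(n-1)/2},\qquad x,y\in M,\quad 0<t\leq 1.
\end{equation}
The upper bound is attained at antipodal points of the round sphere. We write $p_t^L$ for the heat kernel of a formally self-adjoint Laplace type operator $L=\nabla^*\nabla+V$ on a metric vector bundle, and $[\gamma\|_0^1]$ for parallel transport along a path $\gamma$.

Let $H_{xy}(M)$ be the manifold of finite energy paths $\gamma:[0,1]\to M$ from $x$ to $y$, with the action and the $H^1$-metric
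\begin{equation*}
 S(\gamma)=\frac12\int_0^1|\dot\gamma(s)|^2\,\dd s,\qquad (X,Y)_{H^1}=\int_0^1\langle\nabla_sX,\nabla_sY\rangle\,\dd s.
\end{equation*}
The set of minimizing geodesics in $H_{xy}(M)$ is denoted by $\Gmin$.

\medskip

\textbf{Stationary phase with zero modes.} For $\gamma\in\Gmin$, let $E_\gamma$ be the kernel of the Hessian $\nabla^2S|_\gamma$. Its elements, the \emph{zero modes}, are the Jacobi fields that vanish at both endpoints. Let $m_\gamma=\dim E_\gamma$ and let $N_\gamma$ be the $H^1$-orthogonal complement of $E_\gamma$. For small $X\in E_\gamma$, define the \emph{reduced action}
\begin{equation}\label{ReducedAction}
 S_\gamma(X):=\min_\sigma S(\sigma)-S(\gamma).
\end{equation}
Here $\sigma\in H_{xy}(M)$ runs over the paths with $\sigma(\frac12)=\exp_{\gamma(1/2)}(X(\frac12)+w)$, where $w$ is small and orthogonal to $Y(\frac12)$ for all $Y\in E_\gamma$. We will see that $S_\gamma(X)=q_\gamma(X)+O(|X|^5)$ with a non-negative quartic form $q_\gamma$.

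Formally, the integral of $e^{-S/2t}$ over the paths near $\gamma$ is a Gaussian integral over the non-zero modes times the integral of $e^{-S_\gamma/2t}$ over $E_\gamma$. If $q_\gamma$ is positive definite, it therefore contributes a term of order $t^{-m_\gamma/4}$ to $p_t/\e_t$. For a minimum to have $m$ zero modes, the Hessian must have an $m$-dimensional kernel and the cubic Taylor term must vanish on it. The number of these conditions is
\begin{equation*}
 c(m):=\binom{m+1}{2}+\binom{m+2}{3}=\frac{m(m+1)(m+5)}{6}.
\end{equation*}
For $\ell\geq0$, let $k(\ell)$ be the largest integer $k$ with $c(k)\leq\ell$. The two endpoints provide $2n$ parameters, and
\begin{equation*}
 k(2n)=(12n)^{1/3}+O(1).
\end{equation*}

\medskip

\textbf{Main results.} The first theorem says that in large dimensions, nothing that occurs generically is worse than a quartic minimum with the maximal number of zero modes.

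\begin{theorem}[The Generic Exponent]\label{ThmMain}
Let $k=k(2n)$. There is an open set $\G$ of metrics on $M$, dense in every conformal class, for which (i) and (ii) below hold.
\begin{enumerate}[(i)]
\item For every $g\in\G$ and every $\beta>k/4+1$, there is a constant $C$ with
\begin{equation}\label{MainBound}
 \frac{p_t(x,y)}{\e_t(x,y)}\leq C\,t^{-\beta}\qquad\text{for all } x,y\in M,\quad 0<t\leq1.
\end{equation}
\item If $k\geq53$, that is, $n\geq 13833$, then \eqref{MainBound} holds for every $g\in\G$ with $\beta=k/4$.
\item For every $n\geq2$, there is a non-empty open set of metrics on $M$ for each of which there are $x,y\in M$ with $\liminf_{t\to0}t^{k/4}p_t(x,y)/\e_t(x,y)>0$.
\end{enumerate}
\end{theorem}

Thus for generic metrics, the optimal replacement for the exponent $(n-1)/2$ in \eqref{Molchanov} is $\frac14(12n)^{1/3}+O(1)$. In large dimensions it is exactly $k/4$, with no logarithmic loss. The second theorem shows that the formal calculation above is correct at all pairs of points.

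\begin{theorem}[The Leading Term]\label{ThmLeading}
Let $g\in\G$ and $x,y\in M$. Then $\Gmin$ is finite, and $p^L_t(x,y)/\e_t(x,y)$ has a complete asymptotic expansion in terms $t^\alpha(\log t)^j$ with $\alpha$ rational and $0\leq j<n$. For $\delta>0$ small, we have
\begin{equation}\label{ZeroModeFormula}
 \frac{p_t^L(x,y)}{\e_t(x,y)}=\sum_{\gamma\in\Gmin}\frac{[\gamma\|_0^1]^{-1}+o(1)}{\det\bigl(\nabla^2S|_{N_\gamma}\bigr)^{1/2}}\,(4\pi t)^{-m_\gamma/2}\int_{X\in E_\gamma,\,|X|<\delta}e^{-S_\gamma(X)/2t}\,\dd^{H^1}\!X
\end{equation}
as $t\to0$, where $\det$ is the Fredholm determinant with respect to the $H^1$-metric. If $k=k(2n)\geq53$, then
\begin{equation}\label{LimitFormula}
 \lim_{t\to0}\,t^{k/4}\,\frac{p_t^L(x,y)}{\e_t(x,y)}=(4\pi)^{-k/2}\sum_{\substack{\gamma\in\Gmin\\ m_\gamma=k}}\frac{[\gamma\|_0^1]^{-1}}{\det\bigl(\nabla^2S|_{N_\gamma}\bigr)^{1/2}}\int_{E_\gamma}e^{-q_\gamma(X)/2}\,\dd^{H^1}\!X,
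\end{equation}
and the integrals on the right converge.
\end{theorem}

Behind both theorems is a result on Laplace's method in finite dimensions.

\begin{theorem}[Generic Laplace Integrals]\label{ThmLaplace}
Let $\Lambda$ and $Z$ be closed manifolds of dimensions $\ell$ and $N$, and let $k=k(\ell)$. Let $\beta>k/4+1$, or let $\beta=k/4$ if $k\geq53$. For an open and dense set of families $f\in C^\infty(\Lambda\times Z)$, there is a constant $C$ with
\begin{equation*}
 \int_Z e^{-(f_\lambda(z)-\min f_\lambda)/t}\,\dd z\leq C\,t^{N/2-\beta}\qquad\text{for all }\lambda\in\Lambda,\quad 0<t\leq1.
\end{equation*}
If $N\geq k$, then on a non-empty open set of families, no such bound holds with $\beta<k/4$.
\end{theorem}

\medskip

\textbf{Further discussion.} The reduction of heat kernel asymptotics to Laplace integrals is due to Molchanov \cite{Mol75}. Complete expansions in the non-degenerate case are given in \cite{IT16} and \cite{Lud16b}. Without a genericity assumption, essentially any non-negative function occurs as the phase; see Neel and Sacchelli \cite{NS20}, who complete a construction of A.~Bella\"iche and also discuss expansions for analytic phases. For a unique minimizing geodesic with $m$ zero modes, it is shown in \cite{BBCN17} that $p_t/\e_t$ lies between multiples of $t^{-m/4}$ and $t^{-m/2}$. Together with transversality arguments like those of Buchner \cite{Buc77} and Wall \cite{Wal77}, this would give the exponent $k/2$. The main work of this paper is to get from $k/2$ to the optimal value, uniformly in $x$ and $y$. By comparison, the expansion and formula \eqref{ZeroModeFormula} follow by standard methods from transversality and the determinant identity of \cite{Lud16a}.

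For a small number of parameters, Vassiliev \cite{Vas77} classified the minima that occur in generic families and studied their Laplace integrals. For oscillatory integrals, Arnold conjectured that non-degenerate cubic forms are the most singular critical points of their codimension, see \cite[Ch.~6]{AGV88}. Thm.~\ref{ThmLaplace} is a uniform counterpart for minima, with quartic forms in place of cubic ones. In two variables, Karpushkin \cite{Kar86} showed that pointwise estimates extend to nearby phases. Varchenko \cite{Var76} showed that this fails in three variables, and the following example shows how badly it can fail.

\begin{example}[Bifurcation into a Sphere]\label{ExampleSphere}
On $\R^m$, the integral of $e^{-|v|^4/t}$ is of order $t^{m/4}$. For each $s>0$, the nearby phase $(|v|^2-s)^2$ vanishes on a sphere, and its integral is of order $t^{1/2}$. The exponent $\beta$ thus jumps from $m/4$ to $(m-1)/2$. The cause is that $|v|^4$ is the square of a quadratic form. We will show that every such jump can be bounded in terms of sums of squares, and that the quartic forms which allow a harmful jump have large codimension.
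\end{example}

We do not determine the exact exponent for $n<13833$, where we only show that it lies in $[k/4,k/4+1]$. The threshold is what our dimension count gives, and we do not claim that it is optimal. Some restriction is needed in Thm.~\ref{ThmLaplace}: the minimum $v^6$ occurs stably for $\ell=4$ and has exponent $1/3>k(4)/4$.

\medskip

The plan is as follows. Section~\ref{SectionSublevel} contains the stable sublevel set estimate. In Section~\ref{SectionFamilies}, we count codimensions and prove Thm.~\ref{ThmLaplace}. In Section~\ref{SectionHeat}, we construct $\G$ and prove the upper bounds of Thm.~\ref{ThmMain}. Thm.~\ref{ThmLeading} is proved in Section~\ref{SectionDeterminant}, and the metrics of Thm.~\ref{ThmMain}~(iii) are constructed in Section~\ref{SectionSharp}.

\section{Sublevel Sets of Non-Negative Functions}\label{SectionSublevel}

Let $f\geq0$ be a smooth function on an open set $U\subseteq\R^N$ and let $p$ be a zero of $f$. We write $T_if(p)$ for the homogeneous term of degree $i$ in the Taylor series at $p$. The \emph{corank} $m$ of the zero is the dimension of the kernel $E$ of the Hessian. Since $f\geq 0$, the cubic form $T_3f(p)$ vanishes on $E$. In suitable linear coordinates $(v,w)$ centered at $p$, with $E=\{w=0\}$, we therefore have
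\begin{equation*}
 T_2f(p)=|w|^2,\qquad T_3f(p)=2\sum_{i=1}^{N-m}w_iB_i(v)+O(|w|^2),
\end{equation*}
where the $B_i$ are quadratic forms. In particular, $f\leq C(|w|^2+|v|^4)$ near $p$, so that
\begin{equation}\label{TrivialLower}
 \int_We^{-f/t}\geq c\,t^{N/2-m/4},\qquad 0<t\leq1,
\end{equation}
for every neighborhood $W$ of $p$ and some $c>0$.

Along a curve $\alpha(s)=s(v,0)+s^2(v',w)+O(s^3)$, the quotient $f(\alpha(s))/s^4$ tends to $|w|^2+2\sum w_iB_i(v)+T_4f(p)(v)$. Minimizing over all curves with initial velocity $v\in E$ gives
\begin{equation}\label{ReducedQuartic}
 q(v):=\min_\alpha\,\lim_{s\to0}\frac{f(\alpha(s))}{s^4}=T_4f(p)(v)-\sum_{i=1}^{N-m}B_i(v)^2.
\end{equation}
We call $q$ the \emph{quartic form of $f$ at $p$}. By the first expression, it is non-negative and independent of coordinates.

We will often eliminate variables in the following way. Let $(v,w)$ be any coordinates near $p$ such that $\partial_w^2f(p)$ is positive definite. For $F$ close to $f$, the function $w\mapsto F(v,w)$ is uniformly convex on a fixed small ball and has an interior minimum $w_F(v)$ there. We call $\tilde F(v):=F(v,w_F(v))$ a \emph{reduction} of $F$. The map $F\mapsto\tilde F$ is continuous in the $C^\infty$-topology, and
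\begin{equation}\label{Splitting}
 F(v,w)\geq\tilde F(v)+c\,|w-w_F(v)|^2
\end{equation}
with $c>0$ independent of $F$. By the Morse lemma with parameters, $F=\tilde F(v)+|w'|^2$ in suitable coordinates. If $F\geq0$, corresponding zeros of $F$ and $\tilde F$ therefore have the same corank, quartic form and Milnor number.

\begin{definition}
Let $\beta\geq0$. A smooth function $f\geq0$ on $U\subseteq\R^N$ is \emph{$\beta$-stable} at $p\in U$ if there are a neighborhood $W$ of $p$, a neighborhood $\mathcal N$ of $f$ in $C^\infty(U)$ and a constant $C$ such that
\begin{equation}\label{Stable}
 \vol\{x\in W\mid F(x)\leq\eps\}\leq C\eps^{N/2-\beta}
\end{equation}
for all non-negative $F\in\mathcal N$ and all $0<\eps\leq1$.
\end{definition}

Here $C^\infty(U)$ has the topology of locally uniform convergence of all derivatives. The property does not depend on coordinates. It does not depend on $U$ either, since $F$ may be replaced by $\chi F+(1-\chi)f$ for a cutoff function $\chi$. It holds trivially if $f(p)>0$ or $N=0$. For bounded $W$, integrating over the levels turns \eqref{Stable} into
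\begin{equation}\label{StableIntegral}
 \int_We^{-F/t}\leq C'\,t^{N/2-\beta},\qquad 0<t\leq1.
\end{equation}

\begin{lemma}\label{LemmaTwoSteps}
Let $p$ be a zero of $f\geq0$.
\begin{enumerate}[(i)]
\item If a reduction of $f$ is $\beta$-stable at the corresponding zero, then $f$ is $\beta$-stable at $p$.
\item If the restriction of $f$ to a hyperplane through $p$ is $\beta$-stable at $p$, then $f$ is $(\beta+\frac12)$-stable at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Splitting}, $F(v,w)\leq\eps$ implies $\tilde F(v)\leq\eps$ and $|w-w_F(v)|\leq C\eps^{1/2}$. Since $\tilde F$ is non-negative and close to $\tilde f$, Fubini's theorem gives (i). For (ii), apply the hypothesis to the restrictions of $F$ to the nearby parallel hyperplanes and integrate over these.
\end{proof}

The loss in Example~\ref{ExampleSphere} is measured by the following invariant.

\begin{definition}\label{DefType}
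Let $q$ be a quartic form on an $m$-dimensional real vector space $E$, and let $a\geq0$, $b\geq1$. We say that $q$ has \emph{type $(a,b)$} if there are subspaces $V\subseteq K\subseteq E$ with $\operatorname{codim}K=a$ and $\dim V=b$, and quadratic forms $B_1,\dots,B_a$ on $K$, such that
\begin{equation*}
 q|_K-B_1^2-\dots-B_a^2
\end{equation*}
is non-negative and invariant under translations by $V$. We set
\begin{equation*}
 \kappa(q):=\max\{m-a+b\mid q\text{ has type }(a,b)\},
\end{equation*}
and $\kappa(q)=-\infty$ if $q$ has no type.
\end{definition}

Suppose that $E'\subseteq E$ has codimension $a'$ and that $q'$ is obtained from $q|_{E'}$ by subtracting the squares of $a'$ quadratic forms. If $q'$ has type $(a,b)$, then $q$ has type $(a+a',b)$. Hence
\begin{equation}\label{KappaMonotone}
 \kappa(q')\leq\kappa(q).
\end{equation}

\begin{theorem}[Stable Sublevel Set Estimate]\label{ThmSublevel}
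Let $p$ be a zero of a smooth function $f\geq0$, with corank $m$ and quartic form $q$. If $4\beta\geq m$ and $4\beta>\kappa(q)$, then $f$ is $\beta$-stable at $p$.
\end{theorem}

For $m\geq2$, the form $|v|^4$ has type $(1,m-1)$ and $\kappa=2m-2$. In Example~\ref{ExampleSphere}, the theorem thus gives the right exponent up to the endpoint. The idea of rescaling a non-negative function until a square can be split off is taken from Fefferman and Phong \cite{FP78}. What we add is to follow the quartic form through this process.

\begin{proof}
We use induction on $m$. By Lemma~\ref{LemmaTwoSteps}~(i), we may assume that $N=m$, $p=0$ and $f=q+O(|x|^5)$. The case $m=0$ is trivial, so let $m\geq1$.

{\itshape Step 1.} Suppose that $\partial_eq=0$ for some vector $e\neq0$. Then $q$ has type $(0,1)$, so $4\beta>m+1$. Let $H$ be a linear hyperplane not containing $e$. The restriction $f|_H$ has corank $m-1$ and quartic form $q|_H$. If $q|_H$ has type $(a,b)$ with subspaces $V\subseteq K$, then $q$ has type $(a,b+1)$ with subspaces $V\oplus\R e\subseteq K\oplus\R e$. Therefore $\kappa(q|_H)\leq\kappa(q)-2<4(\beta-\frac12)$, and also $m-1<4(\beta-\frac12)$. By induction, $f|_H$ is $(\beta-\frac12)$-stable, and Lemma~\ref{LemmaTwoSteps}~(ii) finishes this case.

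From now on, we assume that $e\mapsto\partial_eq$ is injective. We fix $\beta'<\beta$ with $4\beta'\geq m-1$ and $4\beta'>\kappa(q)$.

{\itshape Step 2.} Let $G=q+P$ be a non-negative polynomial on $\R^m$, where $\deg P\leq3$. We claim that $G$ is $\beta'$-stable at a point $u$ unless $G=q(\,\cdot-u)$.

We may assume $G(u)=0$. If the Hessian of $G$ at $u$ is zero, then so is $T_3G(u)$, and $G=q(\,\cdot-u)$. Otherwise, the zero $u$ has corank at most $m-1$. Since $T_4G(u)=q$, its quartic form $q'$ satisfies $\kappa(q')\leq\kappa(q)$ by \eqref{ReducedQuartic} and \eqref{KappaMonotone}. The claim now follows from the induction hypothesis.

{\itshape Step 3.} We assign a center and a scale to each $F$ near $f$. Let $\Pi$ be a linear projection from the space of cubic forms onto $\{\partial_eq\mid e\in\R^m\}$. The map $x\mapsto\Pi\,T_3f(x)$ vanishes at zero, where its differential is the isomorphism $e\mapsto\partial_eq$. For $F$ near $f$, there is hence a unique point $x_F$ near zero with
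\begin{equation}\label{Center}
 \Pi\,T_3F(x_F)=0.
\end{equation}
Set
\begin{equation*}
 \sigma_F:=\max_{0\leq i\leq3}|T_iF(x_F)|^{1/(4-i)},\qquad F_\rho(u):=\rho^{-4}F(x_F+\rho u).
\end{equation*}
Both $x_F$ and $\sigma_F$ tend to zero as $F\to f$. For $\rho>0$ with $\rho\geq\sigma_F$, let $A_\rho$ be the annulus $\{\frac12\leq|u|\leq1\}$ if $\rho\geq2\sigma_F$, and the ball $\{|u|\leq1\}$ if $\rho<2\sigma_F$. We claim that there are $0<\rho_0\leq1$, a constant $C$ and a neighborhood $\mathcal N$ of $f$ such that
\begin{equation}\label{OneScale}
 \vol\{u\in A_\rho\mid F_\rho(u)\leq\eta\}\leq C\eta^{m/2-\beta'}
\end{equation}
for all non-negative $F\in\mathcal N$, all such $\rho\leq\rho_0$ and all $0<\eta\leq1$.

If not, there are non-negative $F^\nu\to f$ and scales $\rho_\nu\to0$ for which \eqref{OneScale} fails with $C=\nu$. Put $G_\nu:=F^\nu_{\rho_\nu}$. The derivatives of $G_\nu$ of order at least five tend to zero locally uniformly, and those of order four tend to those of $q$. Moreover, $|T_iG_\nu(0)|\leq1$ for $i\leq3$. After passing to a subsequence, $A_{\rho_\nu}$ is a fixed set $A$, and $G_\nu$ converges locally in $C^\infty$ to a non-negative polynomial $G=q+P$ with $\deg P\leq3$. By \eqref{Center}, the cubic part $P_3$ of $P$ satisfies $\Pi P_3=0$. If $A$ is the ball, then $\max_{i\leq3}|T_iG_\nu(0)|\geq1/16$, so $P\neq0$.

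Suppose that $G=q(\,\cdot-u)$ for some $u\in A$. Then $P_3=-\partial_uq$, so $\partial_uq=0$. This forces $u=0$ and $P=0$. The first is impossible if $A$ is the annulus, and the second is impossible if $A$ is the ball. By Step~2, $G$ is therefore $\beta'$-stable at every point of the compact set $A$. A finite cover gives \eqref{OneScale} for all large $\nu$ with a single constant, which is a contradiction.

{\itshape Step 4.} Shrink $\mathcal N$ so that $\sigma_F\leq\rho_0$ and $|x_F|\leq\rho_0/2$. The ball $W$ of radius $\rho_0/2$ around zero then lies in the ball of radius $\rho_0$ around $x_F$. The latter is covered by the ball of radius $\eps^{1/4}$ around $x_F$ and the sets $x_F+\rho A_\rho$, where $\rho$ runs over the numbers $2^{-i}\rho_0\geq\max\{\sigma_F,\eps^{1/4}\}$, $i\geq 0$. Indeed, for the smallest such $\rho$, either $A_\rho$ is the ball or $\rho/2<\eps^{1/4}$. Using \eqref{OneScale} with $\eta=\eps\rho^{-4}$, we get
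\begin{equation*}
\begin{aligned}
 \vol\{x\in W\mid F(x)\leq\eps\}&\leq C\eps^{m/4}+C\sum_\rho\rho^m(\eps\rho^{-4})^{m/2-\beta'}\\
 &=C\eps^{m/4}+C\eps^{m/2-\beta}\sum_\rho\rho^{4\beta-m}(\eps\rho^{-4})^{\beta-\beta'}.
\end{aligned}
\end{equation*}
Since $4\beta\geq m$, we have $\eps^{m/4}\leq\eps^{m/2-\beta}$ and $\rho^{4\beta-m}\leq1$. Since $\beta'<\beta$ and $\eps\rho^{-4}\leq1$, the last sum is bounded by a fixed geometric series. This proves \eqref{Stable}.
\end{proof}

\begin{corollary}\label{CorLimit}
Let $f=q+O(|x|^5)$ be smooth and non-negative near $0\in\R^m$, $m\geq 1$, with $\kappa(q)<m$. Then for $\delta>0$ small,
\begin{equation*}
 \lim_{t\to0}\,t^{-m/4}\int_{|x|<\delta}e^{-f(x)/t}\,\dd x=\int_{\R^m}e^{-q(x)}\,\dd x<\infty.
\end{equation*}
\end{corollary}

\begin{proof}
The form $q$ does not have type $(0,1)$, so Steps~2 and 3 above apply with $\beta=m/4$. For $F=f$, we have $x_F=0$ and $\sigma_F=0$. By \eqref{OneScale}, the integral of $e^{-f/t}$ over $\{\rho/2\leq|x|\leq\rho\}$ is at most $Ct^{m/4}(t\rho^{-4})^{m/4-\beta'}$. The region $Rt^{1/4}\leq|x|<\delta$ therefore contributes at most $Ct^{m/4}R^{4\beta'-m}$. On the remaining ball, substitute $x=t^{1/4}u$ and use that $f(t^{1/4}u)/t\to q(u)$ uniformly for $|u|\leq R$. Now let $R\to\infty$.
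\end{proof}

\begin{lemma}\label{LemmaSemicontinuity}
Let $f_\nu\to f$ in $C^\infty$ be non-negative functions, with zeros $p_\nu\to p$ and quartic forms $q_\nu$ and $q$ at these zeros. Then $\limsup\kappa(q_\nu)\leq\kappa(q)$.
\end{lemma}

\begin{proof}
After a reduction, the Hessian of $f$ at $p$ vanishes, so $T_4f_\nu(p_\nu)\to q$. By \eqref{ReducedQuartic} and \eqref{KappaMonotone}, $\kappa(q_\nu)\leq\kappa(T_4f_\nu(p_\nu))$. It remains to note that the forms of a given type make up a closed set. Indeed, the pairs $V\subseteq K$ range over a compact manifold, and the non-negativity in Definition~\ref{DefType} bounds the $B_i$.
\end{proof}

\section{Degenerate Minima in Generic Families}\label{SectionFamilies}

Fix $\ell\geq0$ and let $k=k(\ell)$. We call a zero of a non-negative smooth function \emph{$\ell$-admissible} if it has finite Milnor number, its corank is at most $k$, and its quartic form satisfies
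\begin{equation}\label{Admissible}
 \kappa(q)\leq\begin{cases}k+4&\text{if }k<53,\\ k-1&\text{if }k\geq53.\end{cases}
\end{equation}
The corank and the Milnor number are upper semicontinuous. By Lemma~\ref{LemmaSemicontinuity}, admissibility therefore passes to nearby zeros of nearby non-negative functions. By Thm.~\ref{ThmSublevel}, a function is $\beta$-stable at an admissible zero whenever
\begin{equation}\label{RangeOfBeta}
 \beta>k/4+1,\qquad\text{or}\qquad\beta=k/4\ \text{ and }\ k\geq53.
\end{equation}

We use two theorems of Tougeron, see \cite{Tou72} and \cite[\S6]{AGV85}. First, a smooth germ with a critical point of finite Milnor number is a polynomial in suitable smooth coordinates, and the critical point is isolated. Second, infinite Milnor number is a condition of infinite codimension. This means that for any $N$ and $D$, there are $r_0$ and an algebraic set of codimension greater than $D$ in the space of $r_0$-jets on $\R^N$ which contains the jets of all germs of infinite Milnor number.

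\begin{proposition}\label{PropCodimension}
Let $\mathcal J$ be the space of polynomials on $\R^N$ of degree at most $r_0$ without constant term. For $r_0$ large, there is a semialgebraic set $\Sigma\subset\mathcal J$ of codimension greater than $N+\ell$ that contains the Taylor polynomial of every non-negative function at every zero that is not $\ell$-admissible.
\end{proposition}

The proof rests on an elementary inequality, which we verify at the end of this section.

\begin{lemma}\label{LemmaNumerical}
For integers $b\geq1$ and $r\geq0$, set
\begin{equation*}
 \tau(b,r):=c(b+r)+\binom{b+r+3}{4}-\binom{r+3}{4}-br.
\end{equation*}
If $2b+r\geq4$, then $\tau(b,r)\geq c(2b+r-4)$. If $2b+r\geq53$, then $\tau(b,r)\geq c(2b+r+1)$.
\end{lemma}

\begin{proof}[Proof of Prop.~\ref{PropCodimension}]
Write $f=f_1+f_2+\dots$ for the homogeneous parts of $f\in\mathcal J$. Let $\Sigma_m$ be the set of those $f$ for which $f_1=0$, $f_2$ is positive semidefinite with an $m$-dimensional kernel $E$, and $f_3|_E=0$. It has codimension $N+c(m)$. Let $\Sigma_{m,a,b}\subseteq\Sigma_m$ be the subset on which the form $q$ given by \eqref{ReducedQuartic} has type $(a,b)$. These sets are semialgebraic by the Tarski-Seidenberg theorem.

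Put $j=m-a$ and $r=j-b$. For fixed $K$, $V$ and $B_1,\dots,B_a$, the invariance condition in Definition~\ref{DefType} defines an affine space of quartic forms of codimension $\binom{j+3}{4}-\binom{r+3}{4}$. The choices of $K$, $V$ and the $B_i$ depend on $aj$, $br$ and $a\binom{j+1}{2}$ parameters. For fixed $f_2$ and $f_3$, the map $f_4\mapsto q$ is affine and surjective. Hence
\begin{equation*}
 \operatorname{codim}\Sigma_{m,a,b}\geq N+c(m)+\binom{j+3}{4}-\binom{r+3}{4}-br-a\left(j+\binom{j+1}{2}\right).
\end{equation*}
Since $c(i)-c(i-1)=i+\binom{i+1}{2}$, we have $c(m)-c(j)\geq a\bigl(j+\binom{j+1}{2}\bigr)$. It follows that
\begin{equation*}
 \operatorname{codim}\Sigma_{m,a,b}\geq N+\tau(b,r),\qquad\text{while}\qquad m-a+b=2b+r.
\end{equation*}
If $m-a+b$ exceeds the right-hand side of \eqref{Admissible}, then Lemma~\ref{LemmaNumerical} gives $\tau(b,r)\geq c(k+1)>\ell$. Let $\Sigma$ be the union of these sets $\Sigma_{m,a,b}$, the sets $\Sigma_m$ with $m>k$, and Tougeron's set for $D=N+\ell$.
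\end{proof}

Next we give a criterion for a minimum of corank $k$ to persist. Let $\mathcal P$ be the space of polynomials on $\R^k$ of degree at most three without constant term. Its dimension is $k+c(k)$. The \emph{class in $\mathcal P$} of a function germ is the sum of its Taylor terms of degrees one to three.

\begin{lemma}\label{LemmaPersistence}
Let $\Phi_\lambda(v,w)$, $v\in\R^k$, be a smooth family defined near the origin, with $\Phi_0=\mathrm{const}+|v|^4+|w|^2$. Suppose that $\mathcal P$ is spanned by the forms $|v|^2v_i$ and the classes of the functions $\partial_{\lambda_j}\Phi_\lambda(v,0)|_{\lambda=0}$. Then there is a neighborhood $W$ of the origin with the following property. For every family $\Phi'$ close enough to $\Phi$ in $C^\infty$, there is a parameter $\lambda$ such that $\Phi'_\lambda$ attains its minimum over $W$ at a point where the Hessian has a $k$-dimensional kernel. This parameter and this point tend to zero as $\Phi'\to\Phi$.
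\end{lemma}

\begin{proof}
Take for $W$ a small product of balls, and let $\tilde\Phi'_\lambda(v)$ be the minimum of $\Phi'_\lambda(v,w)$ over $w$. Consider the map
\begin{equation*}
 (\lambda,v)\longmapsto T_1\tilde\Phi'_\lambda(v)+T_2\tilde\Phi'_\lambda(v)+T_3\tilde\Phi'_\lambda(v)\in\mathcal P.
\end{equation*}
For $\Phi'=\Phi$, it vanishes at the origin. Since $\partial_\lambda\tilde\Phi_\lambda(v)=\partial_\lambda\Phi_\lambda(v,0)$ at $\lambda=0$, the hypothesis says that it is a submersion there. For nearby families, it thus has a zero $(\lambda,v_*)$ near the origin. The fourth derivatives of $\tilde\Phi'_\lambda$ are uniformly close to those of $|v|^4$. Taylor's formula then gives $\tilde\Phi'_\lambda(v)-\tilde\Phi'_\lambda(v_*)\geq\frac12|v-v_*|^4$ on the whole ball.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmLaplace}]
Consider the families for which all zeros of all functions $f_\lambda-\min f_\lambda$ are $\ell$-admissible. They form an open set, because $\Lambda\times Z$ is compact. The set $\Sigma$ of Prop.~\ref{PropCodimension} is a finite union of submanifolds of codimension greater than $\dim(\Lambda\times Z)$. Thom's transversality theorem, applied in finitely many charts, shows that these families are dense. For each of them, \eqref{StableIntegral} and a finite cover of $\Lambda\times Z$ give the upper bound.

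Now let $N\geq k$. Since $c(k)\leq\ell$, there are $P_1,\dots,P_\ell\in\mathcal P$ that span $\mathcal P$ together with the $|v|^2v_i$. Choose a family that equals $|v|^4+|w|^2+\sum\lambda_jP_j(v)$ in some chart, with $f_0$ positive away from the origin of the chart. By Lemma~\ref{LemmaPersistence}, every nearby family has a member with a global minimum of corank $k$. The last assertion then follows from \eqref{TrivialLower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemmaNumerical}]
We have $24\,c(s)=4s^3+24s^2+20s$ and
\begin{equation*}
\begin{aligned}
 24\,\tau(b,r)={}&(4b+4)r^3+(6b^2+30b+24)r^2+(4b^3+30b^2+46b+20)r\\
 &+b^4+10b^3+35b^2+26b.
\end{aligned}
\end{equation*}
Hence $24\bigl(\tau(b,r)-c(2b+r-4)\bigr)$ equals
\begin{equation*}
 4br^3+(6b^2+6b+48)r^2+b(4b^2-18b+142)r+\bigl[b^2(b-11)^2+2(b-3)(5b+8)\bigr].
\end{equation*}
The coefficients of $r^3$, $r^2$ and $r$ are positive. The bracket is non-negative for $b\geq3$, and it equals $48$ and $288$ for $b=1$ and $b=2$. This proves the first inequality.

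Similarly, $D:=24\bigl(\tau(b,r)-c(2b+r+1)\bigr)$ equals
\begin{equation*}
 4br^3+(6b^2+6b-12)r^2+(4b^3-18b^2-98b-60)r+b^4-22b^3-109b^2-134b-48.
\end{equation*}
Assume $2b+r\geq53$. If $b\leq13$, then $r\geq27$ and
\begin{equation*}
 D/b\geq4r^3-(18b+158)r-(22b^2+109b+182)\geq4r^3-392r-5317>0.
\end{equation*}
If $b\geq14$, then $18b^2+98b+60\leq2b^3$ and $134b+48\leq10b^2$, so
\begin{equation*}
 D/b^3\geq2r+b-22-119/b.
\end{equation*}
This is positive for $b\geq27$. For $14\leq b\leq26$, it is at least $84-3b-119/b$, a concave function of $b$ that is positive at both ends of this interval.
\end{proof}

\section{The Heat Kernel of a Generic Metric}\label{SectionHeat}

Let $M\bowtie M$ be the open set of pairs of points that are not in each other's cut locus. For $(x,y)\in M\bowtie M$, let $\gamma_{xy}$ be the minimizing geodesic and $J(x,y)$ the Jacobian of $\exp_x$ at $\dot\gamma_{xy}(0)$. By \cite[Thm.~1.1]{Lud16b}, the quotient $p^L_t/\e_t$ has a complete expansion in powers of $t$ with smooth coefficients, uniformly on compact subsets of $M\bowtie M$. Its leading term is $J(x,y)^{-1/2}[\gamma_{xy}\|_0^1]^{-1}$.

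Following Molchanov, we set
\begin{equation*}
 h_{xy}(z):=d(x,z)^2+d(z,y)^2-\tfrac12d(x,y)^2\geq0.
\end{equation*}
This is the minimum of $S(\sigma)-\min S$ over the paths $\sigma\in H_{xy}(M)$ with $\sigma(\frac12)=z$. The map $\gamma\mapsto\gamma(\frac12)$ is a bijection from $\Gmin$ to the zero set of $h_{xy}$. For a zero $z$, both $(x,z)$ and $(z,y)$ lie in $M\bowtie M$. By compactness, there is $\delta_0>0$ such that the same holds whenever $h_{xy}(z)\leq\delta_0$.

We have $\e_{t/2}(x,z)\e_{t/2}(z,y)=(\pi t)^{-n/2}\e_t(x,y)e^{-h_{xy}(z)/2t}$. The semigroup property, \eqref{Molchanov} and the bound $|p^L_t|\leq Cp_t$ for $t\leq1$ \cite{HSU80} now give
\begin{equation}\label{Midpoint}
 \frac{p_t^L(x,y)}{\e_t(x,y)}=(\pi t)^{-n/2}\int_{\{h_{xy}\leq\delta_0\}}e^{-h_{xy}(z)/2t}\,a_t(x,z,y)\,\dd z+O\bigl(e^{-\delta_0/4t}\bigr),
\end{equation}
uniformly in $x$ and $y$, where
\begin{equation*}
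 a_t(x,z,y)=\frac{p^L_{t/2}(x,z)}{\e_{t/2}(x,z)}\,\frac{p^L_{t/2}(z,y)}{\e_{t/2}(z,y)}.
\end{equation*}
On the domain of integration, $a_t$ is uniformly bounded and has a uniform expansion in powers of $t$. For the Laplace-Beltrami operator, it is also bounded below by a positive constant. At $z=\gamma(\frac12)$, its leading term is
\begin{equation}\label{LeadingAmplitude}
 a_0=\bigl(J(x,z)J(z,y)\bigr)^{-1/2}[\gamma\|_0^1]^{-1}.
\end{equation}

Let $\G$ be the set of metrics for which all zeros of all functions $h_{xy}$ are $2n$-admissible.

\begin{proposition}\label{PropGeneric}
The set $\G$ is open, and it is dense in every conformal class.
\end{proposition}

\begin{proof}
The distance depends continuously on the metric, and limits of minimizing geodesics are minimizing. With the inverse function theorem for the exponential map, this gives the following standard fact. Near a pair that lies in $M\bowtie M$ for a metric $g_0$, the function $d_g^2$ is smooth for all $g$ near $g_0$. It depends continuously on $g$ in the $C^\infty$-topology, and smoothly along smooth finite-dimensional families of metrics.

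{\itshape Step 1.} Let $g_\nu\to g\in\G$, and suppose that for each $\nu$, some function $h^{g_\nu}_{x_\nu y_\nu}$ has a zero $z_\nu$ that is not admissible. A subsequence of $(x_\nu,z_\nu,y_\nu)$ converges to a triple with $h^g_{xy}(z)=0$, and $h^{g_\nu}_{x_\nu y_\nu}\to h^g_{xy}$ in $C^\infty$ near $z$. Since admissibility passes to nearby zeros, this is a contradiction. Hence $\G$ is open.

{\itshape Step 2.} Fix a metric $g_0$ and a triple with $h_{x_0y_0}(z_0)=0$. If $x_0=y_0$, then the Hessian at $z_0$ is non-degenerate, so all nearby zeros for nearby metrics are admissible.

Suppose that $l:=d(x_0,y_0)>0$. Let $(r,\theta)$ be geodesic polar coordinates of $g_0$ around $x_0$. Here $\theta$ runs over a small neighborhood $\Theta$ of $0\in\R^{n-1}$, viewed as a chart of the unit sphere, and $z_0=(l/2,0)$. If $\Theta$ is small, these are coordinates for $0<r<3l/4$, and $r=d(x_0,\cdot\,)$. We have $\partial_r^2h_{x_0y_0}(z_0)=4$. For a metric $e^{2u}g_0$ with $u$ small and for $(x,y)$ near $(x_0,y_0)$, we can therefore minimize $h_{xy}$ over $r$ near $l/2$. This gives a reduction $\tilde h^u_{xy}(\theta)$.

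Choose $\chi\in C_c^\infty((0,l/4))$ with integral one, and let $u=\chi(r)\psi(\theta)$ with $\psi\in C_c^\infty(\Theta)$. Along the metrics $e^{2su}g_0$, the derivative at $s=0$ of the distance between a pair in $M\bowtie M$ is the integral of $u$ over the minimizing geodesic. For $z=(r,\theta)$ near $z_0$, this derivative is $\psi(\theta)$ for $d(x_0,z)$. It is zero for $d(z,y_0)$, because the geodesic from $z$ to $y_0$ misses the support of $u$. If $r(\theta)>0$ denotes the minimizing radius, we obtain
\begin{equation}\label{Variation}
 \frac{\partial}{\partial s}\Big|_{s=0}\tilde h^{su}_{x_0y_0}(\theta)=2r(\theta)\psi(\theta)+\mathrm{const}.
\end{equation}
Let $\Sigma\subset\mathcal J$ be as in Prop.~\ref{PropCodimension}, with $N=n-1$ and $\ell=2n$. Let $j(u,x,y,\theta)\in\mathcal J$ be the Taylor polynomial of $\tilde h^u_{xy}$ at $\theta$, without its constant term. By \eqref{Variation}, there is a finite-dimensional space of functions $u$ on which $\partial_uj(0,x_0,y_0,0)$ is surjective. The same then holds for $\partial_uj(0,x,y,\theta)$, for all $(x,y,\theta)$ in a compact neighborhood of $(x_0,y_0,0)$.

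{\itshape Step 3.} The set of triples $(x,z,y)$ with $h^{g_0}_{xy}(z)=0$ is compact. Cover it by the interiors of finitely many neighborhoods as in Step~2, and let $A\subset C^\infty(M)$ be the sum of the corresponding finite-dimensional spaces. For small $u\in A$, the triples belonging to $e^{2u}g_0$ still lie in these neighborhoods, and each of the finitely many maps $j$ is a submersion. The domain of $j$ has dimension $\dim A+3n-1$, and $\Sigma$ has codimension greater than $3n-1$. So $j^{-1}(\Sigma)$ is a finite union of submanifolds of dimension less than $\dim A$, and its projection to $A$ has measure zero. Since reduction does not affect admissibility, $e^{2u}g_0\in\G$ for almost all small $u\in A$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmMain}~(i) and (ii)]
Let $g\in\G$ and let $\beta$ be as in \eqref{RangeOfBeta}. Each $h_{xy}$ is $\beta$-stable at each of its zeros $z$. For $(x',y')$ near $(x,y)$, the function $h_{x'y'}$ is non-negative, and it is $C^\infty$-close to $h_{xy}$ near $z$. By \eqref{StableIntegral}, the integral of $e^{-h_{x'y'}/2t}$ over a fixed neighborhood of $z$ is therefore at most $Ct^{n/2-\beta}$, uniformly in such $(x',y')$. Finitely many of the resulting product neighborhoods cover the zero set of $h$ in $M^3$. Outside their union, $h$ is bounded below by a positive constant. Now \eqref{MainBound} follows from \eqref{Midpoint}.
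\end{proof}

\section{Zero Modes and the Fredholm Determinant}\label{SectionDeterminant}

We use two results from \cite[Prop.~2.5 and Cor.~4.7]{Lud16a}. With respect to the $H^1$-metric, the Hessian of $S$ at a geodesic differs from the identity by a trace-class operator. For $(x,y)\in M\bowtie M$, its Fredholm determinant is
\begin{equation}\label{Ludewig}
 \det\bigl(\nabla^2S|_{\gamma_{xy}}\bigr)=J(x,y).
\end{equation}

Now let $x,y\in M$ be arbitrary, let $\gamma\in\Gmin$ and $z=\gamma(\frac12)$, and write $\ev(X)=X(\frac12)$. The kernel $T_0$ of $\ev$ in $T_\gamma H_{xy}(M)$ is the orthogonal sum of the spaces of fields supported on the two halves of $\gamma$. The form $\nabla^2S$ is positive definite on $T_0$. The operator that represents the index form in the $H^1$-metric is unchanged by an affine change of the time parameter. Hence \eqref{Ludewig} gives $\det(\nabla^2S|_{T_0})=J(x,z)J(z,y)$.

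Among the fields with $\ev(X)=\xi$, the Hessian is minimized by the broken Jacobi field, so
\begin{equation}\label{HessianH}
 \nabla^2h_{xy}|_z[\xi,\xi]=\min\bigl\{\nabla^2S|_\gamma[X,X]\bigm|\ev(X)=\xi\bigr\}.
\end{equation}
Thus $\ev$ maps $E_\gamma$ isomorphically onto the kernel of $\nabla^2h_{xy}|_z$, and the zero $z$ has corank $m_\gamma$. Under this isomorphism, the reduced action \eqref{ReducedAction} is a reduction of $h_{xy}$ in normal coordinates, and $q_\gamma$ is the quartic form of $h_{xy}$ at $z$.

\begin{lemma}\label{LemmaGluing}
Let $\det'$ denote the product of the non-zero eigenvalues. Then
\begin{equation*}
 \bigl|\det(\ev|_{E_\gamma})\bigr|^2\det\bigl(\nabla^2S|_{N_\gamma}\bigr)=4^{-n}J(x,z)J(z,y)\det\nolimits'\bigl(\nabla^2h_{xy}|_z\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
The orthogonal complement of $T_0$ consists of the fields $X(s)=2\min\{s,1-s\}\xi$ with $\xi$ parallel. They satisfy $\|X\|_{H^1}^2=4|\ev(X)|^2$. The form $\nabla^2S+\lambda\,\ev^*\ev$ agrees with $\nabla^2S$ on $T_0$. By \eqref{HessianH}, its Schur complement on $T_0^\perp$ is the pullback of $\nabla^2h_{xy}|_z+\lambda$ under $\ev$. Hence
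\begin{equation*}
 \det\bigl(\nabla^2S+\lambda\,\ev^*\ev\bigr)=J(x,z)J(z,y)\,4^{-n}\det\bigl(\nabla^2h_{xy}|_z+\lambda\bigr).
\end{equation*}
With respect to the splitting $E_\gamma\oplus N_\gamma$, the same form has diagonal blocks $\lambda(\ev|_{E_\gamma})^*\ev|_{E_\gamma}$ and $\nabla^2S|_{N_\gamma}+O(\lambda)$, and its off-diagonal blocks are $O(\lambda)$. Dividing by $\lambda^{m_\gamma}$ and letting $\lambda\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmLeading}]
The zeros of $h_{xy}$ have finite Milnor number. So they are finite in number, and near each of them, $h_{xy}$ is a polynomial in suitable coordinates. A Laplace integral with a smooth amplitude, supported near an isolated minimum of an analytic phase in $n$ variables, has a complete expansion in terms $t^\alpha(\log t)^j$. Here $j<n$, and $\alpha$ runs over finitely many arithmetic progressions of rational numbers \cite[Ch.~7]{AGV88}. Inserting the expansion of $a_t$ into \eqref{Midpoint} gives the expansion of $p^L_t/\e_t$.

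Fix $\gamma\in\Gmin$ and write $m=m_\gamma$. Use normal coordinates $(v,w)$ at its midpoint $z$, where $v\in\ev(E_\gamma)$ and $w$ is orthogonal to this space. By Laplace's method in $w$, a neighborhood of $z$ contributes
\begin{equation*}
 (\pi t)^{-n/2}(4\pi t)^{(n-m)/2}\int e^{-\tilde h_{xy}(v)/2t}\bigl(b(v)+O(t)\bigr)\,\dd v
\end{equation*}
to \eqref{Midpoint}, where $b$ is continuous and $b(0)=a_0\det'(\nabla^2h_{xy}|_z)^{-1/2}$. The zero of $\tilde h_{xy}$ is isolated, so the normalized measures $e^{-\tilde h_{xy}/2t}\dd v$ concentrate at $v=0$. We may therefore replace $b(v)+O(t)$ by $b(0)+o(1)$. The prefactor equals $2^n(4\pi t)^{-m/2}$. Substituting $v=\ev(X)$ and using \eqref{LeadingAmplitude} and Lemma~\ref{LemmaGluing} gives the summand in \eqref{ZeroModeFormula}. By \eqref{TrivialLower}, the exponentially small errors can be absorbed into the terms $o(1)$.

Finally, let $k\geq53$, so that $m_\gamma\leq k$ and $\kappa(q_\gamma)\leq k-1$ for all $\gamma$. If $m_\gamma<k$, then $S_\gamma$ is $(k/4-1/8)$-stable by Thm.~\ref{ThmSublevel}. By \eqref{StableIntegral}, its summand is then $o(t^{-k/4})$. If $m_\gamma=k$, we apply Corollary~\ref{CorLimit} to $S_\gamma/2$. This proves \eqref{LimitFormula}.
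\end{proof}

\section{Metrics with Persistent Zero Modes}\label{SectionSharp}

By \eqref{TrivialLower} and \eqref{Midpoint}, a minimizing geodesic with at least $k$ zero modes forces $p_t(x,y)/\e_t(x,y)\geq ct^{-k/4}$ for small $t$. Thm.~\ref{ThmMain}~(iii) is therefore a consequence of the following proposition.

\begin{proposition}\label{PropSharp}
Let $k=k(2n)$. There is a non-empty open set of metrics on $M$ each of which has a minimizing geodesic $\gamma$ with $m_\gamma\geq k$.
\end{proposition}

Constructions of metrics with prescribed geodesic fields or singularities are known, see \cite{GS78} and \cite{NS20}. Here we must arrange in addition that moving the endpoints unfolds the singularity. When $c(k)=2n$, this uses every available parameter.

\begin{proof}
{\itshape Step 1.} Write $(v,w)\in\R^k\times\R^{n-1-k}$. We construct germs of diffeomorphisms $\phi_1,\phi_2$ from $(\R^{n-1},0)$ into $S^{n-1}\subset\R^n$ such that $\mathcal P$ is spanned by the forms $|v|^2v_i$ and the classes of the $2n$ components of $\phi_1(v,0)$ and $\phi_2(v,0)$. With $\iota(\xi)=(\xi,\sqrt{1-|\xi|^2})$, set
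\begin{equation*}
 \phi_1(v,w)=\iota\bigl(v,\,w+P(v)\bigr),\qquad\phi_2(v,w)=\iota\bigl(Av+R(v),\,w+Q(v)\bigr).
\end{equation*}
Here $A$ is an invertible matrix, the components of $R$ are cubic forms, and those of $P$ and $Q$ are forms of degree two or three. The last components of $\phi_1(v,0)$ and $\phi_2(v,0)$ have the classes $-\frac12|v|^2$ and $-\frac12|Av|^2$.

Since $n\geq2$, we have $k\geq1$. If $k=1$, then $v$, $v^2$ and $v^3$ already span $\mathcal P$. If $k\geq2$, choose $A$ such that $|Av|^2$ is not a multiple of $|v|^2$. Because $\binom{k+2}{3}\geq2k$, we can choose $R$ such that the $2k$ forms $R_i$ and $|v|^2v_i$ are linearly independent. Together with the $v_i$ and the two quadratic forms, they span a subspace of $\mathcal P$ of codimension $c(k)-2k-2$. As $c(k)\leq2n$, this is at most $2(n-1-k)$; in particular, $k\leq n-1$. The components of $P$ and $Q$ can thus be chosen to span a complement.

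{\itshape Step 2.} Choose a smooth function $\psi\geq0$ on $S^{n-1}$ with a single zero $\theta_0$, such that $\psi=|v|^4+|w|^2$ in some chart at $\theta_0$. Multiplying by a constant and rescaling the chart, we can make $\psi$ as small as we like. Using this chart, regard $\phi_1$ and $\phi_2$ as germs at $\theta_0$. By the disc theorem \cite[Ch.~8]{Hir76}, they extend to diffeomorphisms of $S^{n-1}$ that are isotopic to isometries.

Consider the Riemannian product $\R\times S^{n-1}$ with coordinates $(s,\theta)$, and let $H=\{s=0\}$. For small $\psi$, the method of characteristics gives a smooth function $\rho_1$ on $\{|s|\leq1\}$, close to $1+s$, with
\begin{equation*}
 |\nabla\rho_1|=1,\qquad\rho_1|_H=1+\psi.
\end{equation*}
Put $\rho_2=1-s$. Label each gradient line of $\rho_i$ by the point $\theta$ in which it meets $H$. In the coordinates $(\rho_i,\theta)$, the metric has the form $\dd\rho_i^2+g^{i}_{\rho_i}$, where $g^i_\rho$ is a family of metrics on $S^{n-1}$.

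Keep only the part of the cylinder between $\{\rho_1=\frac12\}$ and $\{\rho_2=\frac12\}$. Continue both families smoothly to $0<\rho\leq\frac12$, in such a way that $g^i_\rho=\rho^2\phi_i^*g_{S^{n-1}}$ for small $\rho$. The two ends are then flat, with Euclidean coordinates $\rho_i\phi_i(\theta)$, and we close them up by points $x_0$ and $y_0$. The resulting manifold is diffeomorphic to $S^n$, because the $\phi_i$ are isotopic to isometries.

The exponential map at $x_0$ maps the open ball of radius $5/4$ diffeomorphically onto $\{\rho_1<5/4\}$. Hence $d(x_0,\cdot\,)=\rho_1$ on this set, which contains $H$. The same holds for $y_0$ and $\rho_2$. For $(x,y)$ near $(x_0,y_0)$, let $\Phi_{xy}$ be the restriction of $d(x,\cdot\,)+d(\,\cdot,y)$ to $H$. Using the first variation formula, we find
\begin{equation}\label{ModelFamily}
 \Phi_{x_0y_0}=2+\psi,\qquad\nabla_x\Phi_{xy}|_{(x_0,y_0)}=-\phi_1,\qquad\nabla_y\Phi_{xy}|_{(x_0,y_0)}=-\phi_2.
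\end{equation}
Since $H$ separates $x_0$ from $y_0$, these points have distance two. They are joined by a unique minimizing geodesic $\gamma_0$, which crosses $H$ orthogonally at $\theta_0$.

{\itshape Step 3.} Let $B$ be a closed ball around a point of $H\setminus\{\theta_0\}$, so small that $d(x_0,B)+d(B,y_0)>2$. Form the connected sum with $M$ inside $B$, keeping the metric outside $B$. This gives a metric $g_0$ on $M$ for which $\gamma_0$ is still the unique minimizing geodesic from $x_0$ to $y_0$. Minimizing geodesics from points near $x_0$ or $y_0$ to points near $\theta_0$ stay close to $\gamma_0$. So the family $\Phi$ is unchanged near $\theta_0$. By \eqref{ModelFamily} and Step~1, it satisfies the hypothesis of Lemma~\ref{LemmaPersistence}, with parameter $(x,y)$. Let $W\subset H$ be the neighborhood of $\theta_0$ from that lemma.

Let $g$ be close to $g_0$. Then the family $\Phi^g$ is close to $\Phi$. So there is a pair $(x,y)$ near $(x_0,y_0)$ such that $\Phi^g_{xy}$ attains its minimum over $W$ at a point $z$ where its Hessian has a $k$-dimensional kernel. All minimizing geodesics from $x$ to $y$ are close to $\gamma_0$, so they cross $W$ transversally. The minimum therefore equals $d(x,y)$, and $z$ lies on a minimizing geodesic $\gamma$.

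For $\xi\in T_zH$ in the kernel, let $X$ be the Jacobi field along $\gamma$, broken at $z$, that equals $\xi$ at $z$ and vanishes at the endpoints. Let $X^\perp$ be its component normal to $\gamma$. The second variation formula for the length gives $\nabla^2S[X^\perp,X^\perp]=0$. Since $\nabla^2S|_\gamma$ is positive semidefinite, $X^\perp\in E_\gamma$. The linear map $\xi\mapsto X^\perp$ is injective, because $\gamma$ is transversal to $H$. Hence $m_\gamma\geq k$.
\end{proof}

\begin{remark}
If the starting point $x$ is fixed in advance, as in \cite{BBCN17}, then Thm.~\ref{ThmMain} and Thm.~\ref{ThmLeading} hold with $k=k(n)$, and the condition $k\geq53$ becomes $n\geq27666$. In Prop.~\ref{PropGeneric}, only $y$ varies, so one takes $\ell=n$. In Prop.~\ref{PropSharp}, one uses only $\phi_2$, with $A=\id$ and $R=0$. The forms $v_i$, $|v|^2$ and $|v|^2v_i$ then span a subspace of codimension $c(k)-k-1\leq n-1-k$, and the components of $Q$ are chosen to span a complement.
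\end{remark}

\end{document}
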